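\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PHT}{P_N^{\mathrm{HT}}}
\newcommand{\PHJ}{P_N^{\mathrm{HJ}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\mathrm{Var}}

\title{Sharp conditions for functional central limit theorems\\ in survey sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

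\begin{document}
\maketitle

\begin{abstract}
We study the Horvitz-Thompson and H\'ajek empirical processes when the design may depend on variables
correlated with the study variable and the sampling fraction may vanish.
For the distribution function, we show that the fourth order correlation condition of Boistard, Lopuha\"a and Ruiz-Gazen
suffices alone, in any dimension, and that their second and third order conditions together do not.
For general classes of functions, we give a necessary and sufficient condition for a design, with arbitrary inclusion
probabilities, to inherit asymptotic equicontinuity from sampling with replacement.
It yields a functional central limit theorem for all Donsker classes at every sampling fraction,
which applies to negatively dependent and high entropy designs.
For strongly Rayleigh designs, the marginal limits only require convergence of the covariances.
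\end{abstract}

\section{Introduction}

A functional central limit theorem (FCLT), followed by the delta method, is the usual route to the limit distribution of a
quantile, a poverty rate or an $M$-estimator.
With survey data the relevant object is the Horvitz-Thompson (HT) empirical process.
Its marginals can often be handled by a central limit theorem (CLT) for the HT estimator.
Tightness is harder, because the inclusion indicators depend on each other and, through the design variables, on the data.
The lack of general conditions for it was pointed out by Lin~\cite{Lin00}.

Boistard, Lopuha\"a and Ruiz-Gazen~\cite{BLR17} proved an FCLT for the HT distribution function under bounds,
called (C2), (C3) and (C4), on the correlations of orders two, three and four.
They allow the sampling fraction $n/N$ to tend to zero.
Classes of functions have been treated for particular designs:
stratified sampling in~\cite{BW07,SW13}, and Poisson and rejective sampling in~\cite{BCC17,Pas19}.
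Negatively associated designs were also considered in unpublished work of Bertail and Rebecq.

Han and Wellner~\cite{HW21} stated an FCLT for all Donsker classes that assumes little more than convergence of the marginals
and $\pi_i\ge\pi_0>0$ for the inclusion probabilities.
Popov~\cite{Pop26} has recently shown that it fails when the study variable depends on the design variables.
He restored it for subgaussian designs, including negatively associated ones, still assuming $\pi_i\ge\pi_0$.
This assumption keeps $n/N$ away from zero, whereas most surveys sample a very small part of the population.
His counterexample violates (C2), so it does not decide which conditions of~\cite{BLR17} are needed.

The purpose of this paper is to find the conditions that tightness requires.
For the distribution function, Theorem~\ref{th:cdf} removes (C2) and (C3) from the main theorems of~\cite{BLR17},
weakens (C4), and allows a multivariate study variable.
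Theorem~\ref{th:counter} shows that (C4) cannot be removed, even if everything else is kept.
It also shows that for general Donsker classes no conditions on inclusion probabilities of order at most $N^\alpha$, $\alpha<1$,
that Bernoulli sampling satisfies can be enough.
Our main result, Theorem~\ref{th:comp}, characterizes the designs whose HT process is controlled by that of sampling with replacement,
for all populations and all classes of functions.
It places no restriction on the $\pi_i$.
Theorem~\ref{th:donsker} deduces an FCLT for all Donsker classes at every sampling fraction.

The sufficiency half of Theorem~\ref{th:comp} rests on the decomposition theorem for selector processes of
Bednorz and Martynek~\cite{BM22} and Talagrand~\cite{Tal21}, and on the theorem of Park and Pham~\cite{PP24}.
Popov uses the Bednorz-Lata{\l}a theorem~\cite{BL14} in a similar way when $\pi_i\ge\pi_0$.
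The necessity half is a minimax argument in the manner of Nikishin's factorization theorem.
The passage between seminorms and convex functions has a Gaussian counterpart in~\cite{vH25,ST26}.

Section~\ref{sec:not} fixes the notation.
The results for the HT and H\'ajek processes are stated in Sections~\ref{sec:HT} and~\ref{sec:HJ},
and applied to specific designs in Section~\ref{sec:ex}.
Section~\ref{sec:disc} discusses their limits, and Section~\ref{sec:proofs} contains the proofs.

\section{Notations and assumptions}\label{sec:not}

We work in the super-population framework of~\cite{RS05,BLR17}.
The units of $U_N=\{1,\dots,N\}$ carry i.i.d.\ variables $X_i=(Y_i,Z_i)$ with law $P$, defined on a space with probability $\Prob_m$.
The dependence between $Y_i$ and $Z_i$ is arbitrary.
Given the population, a sample $s\subset U_N$ is drawn from a law $\Prob_d$ that is a measurable function of $Z_1,\dots,Z_N$.
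The joint law is $\Prob_{d,m}$.
Put $\xi_i=\one\{i\in s\}$, $\pi_i=\E_d\xi_i>0$ and $\pi_{ij}=\E_d\xi_i\xi_j$.

The normalization $n\in(0,N]$ may depend on $Z_1,\dots,Z_N$, the usual choice being $n=\sum_i\pi_i$.
We assume throughout that $n\to\infty$ in probability.
Let $P_N$ be the empirical measure of $X_1,\dots,X_N$, and
\[
\PHT f=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}f(X_i),\qquad
\PHJ f=\frac{\PHT f}{\PHT 1},
\]
with $0/0=0$. The HT empirical process is
\[
\HH_Nf=\sqrt n(\PHT-P_N)f=\sum_{i=1}^Nw_if(X_i),\qquad
w_i=\frac{\sqrt n}{N}\Big(\frac{\xi_i}{\pi_i}-1\Big).
\]
The index class $\F$ is either countable or the class of indicators $\one\{Y\le y\}$, $y\in\R^r$.
In the latter case we write $\HH_N(y)$, and suprema reduce to rational $y$.
The symbol $\rightsquigarrow$ denotes weak convergence in $\ell^\infty(\F)$ under $\Prob_{d,m}$, as in~\cite{vdVW96}.
For distribution functions on $\R$ it implies convergence in the Skorohod topology.
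We write $\|\cdot\|_\F$ for the supremum norm and $\G$ for a $P$-Brownian bridge.
The letter $L$ denotes universal constants, and $C$ constants that depend only on those in the assumptions and on $r$.

The marginals are governed by the following condition.
\begin{itemize}
\item[(HT)] There is a centered Gaussian process $\HH$ on $\F$ such that, for all $f_1,\dots,f_k\in\F$ and $a\in\R^k$,
\[
\E_d\exp\Big(\mathrm i\sum_ja_j\HH_Nf_j\Big)\to\E\exp\Big(\mathrm i\sum_ja_j\HH f_j\Big)
\quad\text{in $\Prob_m$-probability.}
\]
\end{itemize}
In~\cite{BLR17} one assumes a CLT for the HT estimator of any bounded i.i.d.\ sequence, called (HT1),
and convergence of the design covariances, called (HT2). Together these imply (HT).

\section{FCLT's for the Horvitz-Thompson empirical processes}\label{sec:HT}

\subsection{The distribution function}

Let $D_\nu(A)$ be the set of $\nu$-tuples of distinct elements of $A$, and let $\kappa_\nu$ be the maximum of
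$|\E_d\prod_{l\le\nu}(\xi_{i_l}-\pi_{i_l})|$ over $D_\nu(U_N)$.
The following conditions are understood to hold almost surely for all $N$, with positive constants.
\begin{itemize}
\item[(C1)] $\pi_i\ge K_1n/N$ for all $i$.
\item[(C2)] $\kappa_2\le Kn/N^2$.
\item[(C3)] $\kappa_3\le Kn^2/N^3$.
\item[(C4)] $\kappa_4\le Kn^2/N^4$.
\end{itemize}
In~\cite{BLR17} all four are assumed, and (C1) also includes an upper bound $\pi_i\le K_2n/N$.
We only need a moment bound.
\begin{itemize}
\item[(M)] There are $p\ge1$ and $\gamma>0$ such that, for all $A\subset U_N$, with $a=|A|/N$,
\[
\E_d\Big|\sum_{i\in A}w_i\Big|^p\le Ka\Big(a+\frac1n\Big)^\gamma .
\]
\end{itemize}

\begin{proposition}\label{prop:M}
Conditions (C1) and (C4) imply (M) with $p=4$ and $\gamma=1$.
Here (C4) may be replaced by the one-sided bound
\begin{equation}\label{eq:C4w}
\sum_{(i,j,k,l)\in D_4(A)}\E_d[w_iw_jw_kw_l]\le Ka\Big(a+\frac1n\Big),\qquad A\subset U_N,\quad a=\frac{|A|}N.
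\end{equation}
\end{proposition}

\begin{theorem}\label{th:cdf}
Let $Y_i\in\R^r$ and $\F=\{\one\{Y\le y\}:y\in\R^r\}$.
Suppose that (C1) and (C4) hold, or more generally that (M) holds. Then
\begin{itemize}
\item[(i)] $\HH_N$ is asymptotically tight in $\ell^\infty(\F)$;
\item[(ii)] under (HT), $\HH$ has a tight version and $\sqrt n(\PHT-P_N)\rightsquigarrow\HH$;
\item[(iii)] if moreover $n/N\to\lambda\in[0,1]$ in probability, then
$\sqrt n(\PHT-P)\rightsquigarrow\HH+\sqrt\lambda\,\G$, with $\HH$ and $\G$ independent.
\end{itemize}
\end{theorem}

For $r=1$ this gives Theorems~3.1 and~3.2 of~\cite{BLR17} without (C2), (C3), the upper bound in (C1),
or positive definiteness of the limiting covariance.
Our assumption $n\to\infty$ is implicit there, unless $Y$ is degenerate.
Indeed, if $n$ stays bounded along a subsequence, the upper bound in (C1) gives the HT estimator of a sufficiently rare
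indicator an atom of mass at least $1/2$ at zero, contradicting (HT1).

The next theorem shows that convergence of the marginals does not replace conditions of this kind.

\begin{theorem}\label{th:counter}
Let $Y_i=Z_i$ be uniform on $(0,1)$ and $n=N/2$.
There are designs as in (i) and (ii) below that have $\pi_i=1/2$ and satisfy, for every realization of the population,
\begin{equation}\label{eq:CLT}
\frac1{\|v\|_2}\sum_{i=1}^N(2\xi_i-1)v_i\to N(0,1)\quad\text{under }\Prob_d,
\end{equation}
for every sequence $v=v_N\in[-1,1]^N$ with $\|v\|_2\to\infty$.
\begin{itemize}
\item[(i)] Any three of the $\xi_i$ are independent under $\Prob_d$, and $\sup_y|\HH_N(y)|\to\infty$ in probability.
\item[(ii)] Given $\alpha\in(0,1)$, any $\lceil N^\alpha\rceil$ of the $\xi_i$ are independent under $\Prob_d$, and
$\|\HH_N\|_\F\to\infty$ in probability for a fixed, countable, uniformly bounded Donsker class $\F$.
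\end{itemize}
\end{theorem}

The design in (i) satisfies (C1)-(C3) and (HT1), and has the same $\pi_i$ and $\pi_{ij}$ as Bernoulli sampling.
So a subset of (C2)-(C4) suffices for the theorems of~\cite{BLR17} if and only if it contains (C4).
This design also satisfies (M) with $p=2$ and $\gamma=0$, so $\gamma>0$ is needed.
Three-wise independent walks with large maxima were constructed by Narayanan~\cite{Nar22};
the point here is that \eqref{eq:CLT} holds as well.
For the failure of the scalar CLT itself under low order conditions, see~\cite{Che26}.

\subsection{Comparison with sampling with replacement}

Fix the population, and write $W=\xi-\pi\in\R^N$ and $\|t\|_\pi^2=\sum_i\pi_it_i^2$.
If $\F$ is pointwise bounded, $\|\HH_N\|_\F$ is a seminorm of $W$, and every seminorm on $\R^N$ arises from some population values and some class.
Let $\eta_1,\dots,\eta_N$ be independent Poisson variables with means $\pi_i$.
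They are the multiplicities in a sample of Poisson size drawn with replacement, with probabilities proportional to $\pi_i$.
For a seminorm $\phi$, put
\[
\beta(\phi)=\E\phi(\eta-\pi).
\]
For $K\ge1$, call a set $\EE$ of samples \emph{$K$-regular} if the following two conditions hold.
We write $\one_\EE=\one\{s\in\EE\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$.
\begin{itemize}
\item[(R1)] $\E_d\big[\one_\EE e^{\ip tW}\big]\le Ke^{K\|t\|_\pi^2}$ whenever $\|t\|_\infty\le1/K$.
\item[(R2)] There is a random vector $\zeta$ of nonnegative integers, defined jointly with $s$, such that
\[
\E[\zeta_i\mid s]\ge\frac{\one_\EE\,\xi_i}K\quad\text{for all }i,\qquad
\E\prod_i(\zeta_i)_{k_i}\le\prod_i\pi_i^{k_i}\quad\text{for all integers }k_i\ge0.
\]
\end{itemize}
Condition (R1) is a Bernstein inequality. Condition (R2) limits the joint selection of many units.
It holds with $\zeta=\xi$ if $\Prob_d(A\subset s)\le\prod_{i\in A}\pi_i$ for all $A$.
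It is automatic if $\min_i\pi_i\ge1/K$, since we can take $\zeta=\eta$ independent of $s$.

\begin{theorem}\label{th:comp}
Consider designs with arbitrary inclusion probabilities $\pi_i\in(0,1]$.
\begin{itemize}
\item[(i)] If $\EE$ is $K$-regular, then $\E_d[\one_\EE\,\phi(W)]\le C\beta(\phi)$ for every seminorm $\phi$, where $C$ depends only on $K$.
\item[(ii)] Let $M\ge1$ and $\varepsilon\in(0,1)$. If $\Prob_d\{\phi(W)>M\beta(\phi)\}\le\varepsilon$ for every seminorm $\phi$,
then there is a $20M^2$-regular set of probability at least $1-2\varepsilon$.
\item[(iii)] For a sequence of designs on $U_N$, the following are equivalent.
\begin{itemize}
\item[(a)] For every sequence of seminorms with $\beta(\phi_N)\to0$, we have $\phi_N(W)\to0$ in probability.
\item[(b)] For every $\varepsilon>0$ there is a $K$ such that, for all large $N$, some $K$-regular set has probability at least $1-\varepsilon$.
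\end{itemize}
\end{itemize}
\end{theorem}

Applied to the increments of a class, (a) says that asymptotic equicontinuity (in mean) under sampling with replacement
passes to the design, whatever the populations and the classes.
When $\pi_i\ge\pi_0$, the criterion reduces to (R1).

\begin{remark}\label{rem:R2}
In general (R1) alone is not enough. Take $\lceil e^{3k}\rceil$ blocks of $k$ units.
Independently in each block, select all units with probability $e^{-2k}$, one uniformly chosen unit with probability $ke^{-k}$, and otherwise none.
Then $\pi_i=e^{-k}+e^{-2k}$. If $\|t\|_\infty\le1/2$, the contribution $V$ of a block $B$ to $\ip t\xi$ satisfies
\[
\log\E_de^{V-\E_dV}\le\tfrac12\E_dV^2e^{|V|}\le\tfrac12\big(e^{1/2-k}+ke^{-3k/2}\big)\sum_{i\in B}t_i^2 .
\]
So (R1) holds with $K=2$ on the set of all samples.
Let $\phi(x)=\max_B|\sum_{i\in B}x_i|$.
As $k\to\infty$, some block is fully selected with probability tending to one, and then $\phi(W)\ge k(1-\pi_1)$.
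But $\beta(\phi)\le3+k\pi_1+\lceil e^{3k}\rceil\sum_{j\ge4}(k\pi_1)^j/j!$ stays bounded.
\end{remark}

\subsection{Donsker classes}

We return to random populations and take $n$ deterministic; if $\sum_i\pi_i$ is random, one can use its mean. We assume
\begin{itemize}
\item[(R)] For every $\varepsilon>0$ there is a $K$ such that, for all large $N$, on an event of $\Prob_m$-probability at least $1-\varepsilon$,
the design has a $K$-regular set of $\Prob_d$-probability at least $1-\varepsilon$.
\item[(C1$_q$)] There is a measurable function $q=q(Z)$ with values in $(0,1]$ such that, with probability tending to one,
$\pi_i\ge q(Z_i)n/N$ for all $i$.
\end{itemize}
Condition (C1) corresponds to constant $q$.
Nonconstant $q$ allows probabilities proportional to a size variable that takes arbitrarily small values.
Let $Q$ be the law with density $q/Pq$ with respect to $P$.

\begin{theorem}\label{th:donsker}
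Suppose that $n$ is deterministic and that (R) and (C1$_q$) hold.
Let $\F$ be $P$-Donsker with $\sup_{f\in\F}|Pf|<\infty$, and let $\{f/q:f\in\F\}$ be $Q$-Donsker, which is automatic for constant $q$.
Then conclusions (i)-(iii) of Theorem~\ref{th:cdf} hold for $\F$.
\end{theorem}

No rate is imposed on $n\to\infty$.
The assumptions of~\cite{Pop26} are $\pi_i\ge\pi_0$ and $\E_d\exp\sum_ia_i(\xi_i/\pi_i-1)\le\exp(B^2\|a\|_2^2/2)$ for all $a$.
Taking $a_i=\pi_it_i$ gives (R1), and (R2) is automatic.
So, for inclusion indicators, the Donsker theorem obtained there is a special case, with $n=N$.

\section{FCLT's for the H\'ajek empirical processes}\label{sec:HJ}

For the H\'ajek process, marginal convergence is only needed for centered functions.
\begin{itemize}
\item[(HJ)] Condition (HT) holds for the process $f\mapsto\HH_N(f-Pf)$, with a limit denoted by $\HH^0$.
\end{itemize}

\begin{corollary}\label{cor:HJ}
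Suppose that the assumptions of Theorem~\ref{th:cdf} hold, or those of Theorem~\ref{th:donsker} together with $P(1/q)<\infty$.
Under (HJ), $\sqrt n(\PHJ-P_N)\rightsquigarrow\HH^0$.
If moreover $n/N\to\lambda$ in probability, then $\sqrt n(\PHJ-P)\rightsquigarrow\HH^0+\sqrt\lambda\,\G$, with $\HH^0$ and $\G$ independent.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Negatively dependent designs}

Call a design \emph{negatively dependent} if, for all $A\subset U_N$,
\begin{equation}\label{eq:ND}
\Prob_d(A\subset s)\le\prod_{i\in A}\pi_i,\qquad \Prob_d(A\cap s=\emptyset)\le\prod_{i\in A}(1-\pi_i).
\end{equation}

\begin{proposition}\label{prop:ND}
Under \eqref{eq:ND}, the set of all samples is $2$-regular.
Hence (R) holds, and $\E_d\phi(W)\le L\beta(\phi)$ for every seminorm $\phi$.
\end{proposition}

Every negatively associated design satisfies \eqref{eq:ND}.
So does the pivotal method with any adaptive choice of pairs, such as the local pivotal method~\cite{GLS12},
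although such designs need not be negatively associated~\cite{KCR11}.
The reason, as in~\cite{Sri01}, is that each step moves two probabilities by opposite amounts with conditional mean zero.
The products on the right of \eqref{eq:ND}, formed with the current probabilities, are therefore supermartingales.

If clusters of at most $k$ units are drawn by a negatively dependent design, the set of all samples is $2k$-regular.
For (R1), apply the proposition to the cluster totals of $t$ and use the Cauchy-Schwarz inequality.
For (R2), keep one uniformly chosen unit of each selected cluster.

\subsection{High entropy designs}

Let $R$ be a negatively dependent design with the same $\pi_i$ as $\Prob_d$, for instance the rejective design.
Let $D$ be the Kullback-Leibler divergence of $\Prob_d$ from $R$.
For $K\ge2$, the set $\EE=\{s:\Prob_d(s)\le KR(s)\}$ is $K$-regular.
Indeed, (R1) follows from \eqref{eq:mgf} below, and for (R2) we multiply $\one_\EE\xi$ by an independent Bernoulli variable with mean $1/K$.
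Since $\E_d(\log(\Prob_d/R))_+\le D+1$, we have $\Prob_d(\EE^c)\le(D+1)/\log K$.
Thus (R) holds as soon as $D$ is bounded in probability.
In comparison, Corollary~5.1 of~\cite{BLR17} assumes $D\to0$, and its condition (A4) keeps $n/N$ away from zero.

\subsection{Strongly Rayleigh designs}

A design is \emph{strongly Rayleigh} if $\E_d\prod_iz_i^{\xi_i}\neq0$ whenever all $z_i$ have positive imaginary part.
Examples are Poisson, simple random, rejective, Sampford and determinantal sampling, used independently within any number of strata~\cite{BBL09,BJ12}.
For these designs no CLT has to be assumed.

\begin{theorem}\label{th:SR}
Let the designs be strongly Rayleigh, and let $n$, $q$ and $\F$ be as in Theorem~\ref{th:donsker}.
Then (R) holds. If
\[
\frac n{N^2}\sum_{i,j}\frac{\pi_{ij}-\pi_i\pi_j}{\pi_i\pi_j}f(X_i)g(X_j)\to\Sigma(f,g)\quad\text{in probability}
\]
for all $f,g\in\F$, with $\Sigma$ deterministic, then (HT) holds with covariance $\Sigma$, and hence $\HH_N\rightsquigarrow\HH$.
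\end{theorem}

The marginal part follows the zero-free approach to normal limits of~\cite{GLP17,MS19}.

\section{Discussion}\label{sec:disc}

For the distribution function, fourth order information on the design is sufficient and third order information is not.
For arbitrary classes, the relevant properties are a Bernstein inequality and a bound on joint selection,
both needed only outside an event of small probability.

The necessity in Theorem~\ref{th:comp} concerns all sequences of populations and classes.
We do not claim that (R) is necessary when only fixed Donsker classes are considered.
For a single class it certainly is not: the design in Theorem~\ref{th:counter}(ii) violates (R) but satisfies (C4).
Also, outside the strongly Rayleigh family, (HT) has to be verified separately.

\section{Proofs}\label{sec:proofs}

\subsection{The distribution function}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
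Under (C1) and (C4), each term in \eqref{eq:C4w} is at most $K/(K_1N)^4$, so \eqref{eq:C4w} holds.
Fix $A$, and take norms under $\Prob_d$.
Let $\mu$ be the maximum of $\|\sum_{i\in B}w_i\|_4$ over $B\subset A$, and let $B$ attain it.
Put $p_\nu=\sum_{i\in B}w_i^\nu$ and $e=\sum_{D_4(B)}w_iw_jw_kw_l$. Newton's identity reads
\[
p_1^4=e+6p_1^2p_2-3p_2^2-8p_1p_3+6p_4 .
\]
As $|p_3|\le p_2^{3/2}$ and $p_4\le p_2^2$, Young's inequality gives $p_1^4\le2e+Lp_2^2$. Therefore
\begin{equation}\label{eq:mu}
\mu^4\le Ca(a+1/n)+L\|p_2\|_2^2 .
\end{equation}
Since $\xi_i^2=\xi_i$, we have $w_i^2=c_iw_i+\E_dw_i^2$, with $c_i=\sqrt n(1-2\pi_i)/(N\pi_i)$.
By (C1), $|c_i|\le1/(K_1\sqrt n)$ and $\E_dw_i^2\le1/(K_1N)$.
A vector in $[-1,1]^B$ is a difference of two convex combinations of indicators of subsets of $B$. Hence
\[
\|p_2\|_1\le Ca,\qquad \|p_2\|_4\le C(\mu/\sqrt n+a).
\]
By H\"older's inequality,
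\[
\|p_2\|_2^2\le\|p_2\|_1^{2/3}\|p_2\|_4^{4/3}\le C(a/n)^{2/3}\mu^{4/3}+Ca^2 .
\]
Insert this in \eqref{eq:mu}. Young's inequality with exponents $3/2$ and $3$ gives $\mu^4\le\frac12\mu^4+Ca(a+1/n)$, which proves (M).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cdf}]
Fix an integer $l\ge1$ and a population with $n\ge2^l$. Choose $J$ with $2^J\le n<2^{J+1}$.
Let $u_i\in(0,1]^r$ be the vector of coordinatewise ranks of $Y_i$, divided by $N$, with ties broken by the labels.
Put $S(B)=\sum_iw_i\one\{u_i\in B\}$, and $T(x)=S((0,x])$ for $x\in[0,1]^r$.

For $j\in\{0,\dots,J\}^r$, let $|j|=\max_cj_c$.
Partition $(0,1]^r$ into dyadic boxes with sides $2^{-j_1},\dots,2^{-j_r}$, and let $M_j$ be the maximum of $|S(B)|$ over these boxes.
Each box contains at most $2N2^{-|j|}$ points, and $1/n\le2^{-|j|}$.
Summing (M) over the boxes gives $\E_dM_j^p\le K3^\gamma2^{-\gamma|j|}$, so that
\[
\E_dM_j\le C2^{-\gamma|j|/p}.
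\]

Let $\bar x$ be $x$ rounded down to the grid $2^{-J}\mathbb Z^r$.
The set $(0,x]\setminus(0,\bar x]$ is covered by $r$ boxes, of levels $Je_1,\dots,Je_r$, where the $e_c$ are the unit vectors.
Since $|w_i|\le w_i+2\sqrt n/N$,
\[
|T(x)-T(\bar x)|\le\sum_{c=1}^rM_{Je_c}+\frac{8r}{\sqrt n}.
\]
Suppose $\|x-x'\|_\infty\le2^{-l}$, so that also $\|\bar x-\bar x'\|_\infty\le2^{-l}$.
Changing one coordinate at a time, we write $T(\bar x)-T(\bar x')$ as a sum of $r$ terms $\pm S(B)$.
Each $B$ is a product of grid intervals, one of which has length at most $2^{-l}$.
A grid interval is a disjoint union of dyadic intervals of length at least $2^{-J}$, at most two of each length.
So $|S(B)|\le2^r\sum_{|j|\ge l}M_j$. Altogether,
\begin{equation}\label{eq:modulus}
\E_d\sup_{\|x-x'\|_\infty\le2^{-l}}|T(x)-T(x')|\le C\sum_{k\ge l}(k+1)^{r-1}2^{-\gamma k/p}+\frac{16r}{\sqrt n}.
\end{equation}

Let $F_c$ and $F_{N,c}$ be the true and the empirical distribution function of the $c$th coordinate.
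Then $\HH_N(y)=T(F_{N,1}(y_1),\dots,F_{N,r}(y_r))$.
The semimetric $\rho(y,y')=\max_c|F_c(y_c)-F_c(y_c')|$ is totally bounded.
By the Glivenko-Cantelli theorem and \eqref{eq:modulus}, $\HH_N$ is asymptotically $\rho$-equicontinuous in probability.
Its marginals are tight by (M).
Now (i) and (ii) follow from Theorems~1.5.7 and~1.5.4 in~\cite{vdVW96}.

For (iii), let $\G_N=\sqrt N(P_N-P)$, so that $\G_N\rightsquigarrow\G$.
For $f,g$ in the linear span of $\F$, (HT) gives
\[
\E_{d,m}e^{\mathrm i\HH_Nf+\mathrm i\G_Ng}=\E_m\big[e^{\mathrm i\G_Ng}\,\E_de^{\mathrm i\HH_Nf}\big]
\to\E e^{\mathrm i\HH f}\,\E e^{\mathrm i\G g}.
\]
Both processes are asymptotically tight, so they converge jointly, to independent limits.
Finally, $\sqrt n(\PHT-P)=\HH_N+\sqrt{n/N}\,\G_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Write $\sigma_i=2\xi_i-1$, so that $w_i=\sigma_i/\sqrt{2N}$. It is enough to define the designs for large $N$.

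(i) Label the units by the ranks of the $Z_i$. Let $N'=2^l$ be the largest power of two not exceeding $N$, and put
\[
J=\lfloor l/4\rfloor,\qquad b=N'/2^J,\qquad M=(J+1)^{1/4},\qquad \kappa=M^2/(J+1).
\]
Units beyond $N'$ always receive independent fair signs. Split $\{1,\dots,N'\}$ into consecutive blocks of length $b$.

Consider the following Haar vectors on $\{1,\dots,N'\}$. Level $-1$ consists of the constant vector $1$.
For $0\le j<J$, level $j$ has one vector for each dyadic interval of length $N'2^{-j}$,
equal to $1$ on its left half, $-1$ on its right half, and $0$ elsewhere.
They form an orthogonal basis of the vectors that are constant on blocks.
Let $\Pi$ be the orthogonal projection onto that space.
Choose a level uniformly, then a vector $h$ uniformly in that level, and put
\[
\theta=\pm M\sqrt{N'}\,h/\|h\|_2^2
\]
with an independent fair sign. The vector $h$ has probability $\|h\|_2^2/((J+1)N')$. Hence
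\[
\E\theta\theta^{\mathsf T}=\kappa\Pi,\qquad \|\theta\|_\infty\le M\sqrt{N'}/b\le M2^{-l/4}\to0 .
\]

In design I, given $\theta$, the $\sigma_i$ are independent with means $\theta_i$.
In design II, a simple random sample of size $b/2$ is drawn independently in each block.
For distinct units of the same block, $\E\sigma_i\sigma_j$ equals $\kappa/b$ under I and $-1/(b-1)$ under II.
For all other pairs it is zero under both.
Use II with probability $\varepsilon$ and I otherwise, where $(1-\varepsilon)\kappa/b=\varepsilon/(b-1)$.
Then $\varepsilon\le\kappa\to0$, and all pair correlations vanish.
Odd moments vanish because $\sigma$ and $-\sigma$ have the same law. So any three signs are independent and fair.

As $\varepsilon\to0$, the remaining claims need only be checked under I.
Extend $\theta$ by zero to $U_N$. We have $\E\ip\theta v^2\le\kappa\|v\|_2^2=o(\|v\|_2^2)$.
Given $\theta$, the sum $\ip{\sigma-\theta}v$ has independent terms bounded by $2$, and its variance is $(1+o(1))\|v\|_2^2$ uniformly in $\theta$.
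Lyapunov's theorem gives \eqref{eq:CLT}.
On the left half of the support of $h$, which is an interval of ranks, the $\theta_i$ sum to $\pm M\sqrt{N'}/2$,
while the $\sigma_i-\theta_i$ sum to $O_P(\sqrt N)$.
Therefore $\sup_y|\HH_N(y)|\ge M/8-O_P(1)\to\infty$.

(ii) Let $k=\lceil N^\alpha\rceil$ and $l=\lceil3\log_2N\rceil$.
Split $(0,1)$ into $2^l$ equal cells, and identify the cells with the elements of the field of order $2^l$.
Let $\chi$ be a nontrivial additive character of this field; its values are $\pm1$.
Let $\mathcal C_N$ consist of the functions $c_g(z)=\chi(g(\text{cell of }z))$, where $g$ is a polynomial of degree less than $k$.
If the $Z_i$ lie in distinct cells, which has probability at least $1-1/N$, choose $g$ uniformly and put $\sigma_i=c_g(Z_i)$.
Otherwise use independent fair signs.
By Lagrange interpolation, any $k$ signs are independent and fair.
Each fixed moment of $\ip\sigma v$ thus eventually equals its value for independent signs, and the method of moments gives \eqref{eq:CLT}.

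Choose $\tau\in(\alpha/2,1/2)$ and let $\F=\bigcup_NN^{-\tau}\mathcal C_N$.
We have $\log|\mathcal C_N|=O(N^\alpha\log N)$, and the terms with $N>\varepsilon^{-1/\tau}$ are uniformly within $\varepsilon$ of zero.
So the $\varepsilon$-entropy of $\F$ in the uniform norm is $O(\varepsilon^{-\alpha/\tau}\log(1/\varepsilon))$.
Since $\alpha/\tau<2$, the class is Donsker by the bracketing theorem.
When the cells are distinct, the selected $g$ gives $\HH_N(N^{-\tau}c_g)=N^{1/2-\tau}/\sqrt2\to\infty$.
\end{proof}

\subsection{The comparison theorem}

For a metric space $(T,d)$, Talagrand's functional is
$\gamma_\alpha(T,d)=\inf\sup_{t}\sum_{k\ge0}2^{k/\alpha}\operatorname{diam}A_k(t)$.
The infimum is over refining sequences of partitions with one cell for $k=0$ and at most $2^{2^k}$ cells for $k\ge1$,
and $A_k(t)$ is the cell containing $t$.
For a finite set $I$ and $\delta\in(0,1/2]$, let $I_\delta$ contain each element of $I$ independently with probability $\delta$.
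We use three published results.

\begin{itemize}
\item[(F1)] \emph{Generic chaining} \cite[Theorem~4.5.13]{Tal21}.
If a process on a finite set $T$ satisfies
\[
\Prob(|V_t-V_{t'}|\ge u)\le2\exp\big(-\min\{u^2/d_2(t,t')^2,\ u/d_1(t,t')\}\big),\qquad u>0,
\]
for two metrics $d_1,d_2$, then $\E\max_{t,t'}|V_t-V_{t'}|\le L(\gamma_2(T,d_2)+\gamma_1(T,d_1))$.
Centering is immaterial, as one can multiply the process by an independent sign.

\item[(F2)] \emph{Decomposition of selector processes} \cite[Theorem~11.12.1]{Tal21}, see also~\cite{BM22}.
Let $T\subset\R^I$ be finite and $\Delta=\E\max_{t\in T}|\sum_{j\in I}t_j(\one\{j\in I_\delta\}-\delta)|$.
Then $T\subset T_1+T_2$, with
\[
\sqrt\delta\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)+\E\sup_{t\in T_2}\sum_{j\in I_\delta}|t_j|\le L\Delta .
\]

\item[(F3)] \emph{Positive selector processes} \cite[Theorem~1.2]{PP24}.
Let $T\subset\R^I$ be finite, $\Phi(A)=\max_{t\in T}\sum_{j\in A}|t_j|$ and $\mu=\E\Phi(I_\delta)>0$.
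There is a family $\mathcal A$ of subsets of $I$ with $\sum_{A\in\mathcal A}\delta^{|A|}\le1/2$, such that every set $B$ with
$\Phi(B)\ge L_0\mu$ contains a member of $\mathcal A$. Here $L_0$ is universal.
\end{itemize}

\begin{lemma}\label{lem:spread}
Let $\Phi$ be as in (F3). If a random set $R\subset I$ satisfies $\Prob(A\subset R)\le\delta^{|A|}$ for all $A\subset I$,
then $\E\Phi(R)\le L\,\E\Phi(I_\delta)$.
\end{lemma}

\begin{proof}
If $\mu=0$, then $\Phi=0$. Otherwise let $G=\{j:\Phi(\{j\})>2\mu\}$.
By Markov's inequality, $I_\delta$ misses $G$ with probability at least $1/2$.
So $\Prob(I_\delta\cap G=\{j\})\ge\delta/2$ for $j\in G$, and therefore
\[
\E\Phi(R\cap G)\le\delta\sum_{j\in G}\Phi(\{j\})\le2\mu .
\]
Suppose $\Phi(R\setminus G)\ge k(L_0+2)\mu$.
The weights of a maximizing $t$ are at most $2\mu$ on $R\setminus G$,
so a greedy choice gives $k$ disjoint subsets of $R$, each with $\Phi\ge L_0\mu$.
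Thus $R$ contains $k$ disjoint members of $\mathcal A$.
This has probability at most $(\sum_{A\in\mathcal A}\delta^{|A|})^k\le2^{-k}$.
Hence $\E\Phi(R\setminus G)\le2(L_0+2)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(i)]
By monotone convergence, we may assume $\phi(x)=\max_{t\in T}|\ip tx|$, with $T$ finite and $0\in T$.

We first pass to equal probabilities. For small $\delta$, let $\nu_i=\lceil\pi_i/\delta\rceil$,
and let $I=\{(i,a):i\in U_N,\ 1\le a\le\nu_i\}$ consist of $\nu_i$ copies of each unit $i$.
Lift $t\in T$ to $\R^I$ by giving each copy of $i$ the value $t_i$.
For the lifted set, the quantity in (F2) is $\Delta=\E\phi(B-\E B)$, where the $B_i$ are independent binomial$(\nu_i,\delta)$ variables.
As $\delta\to0$, $B$ converges in law to $\eta$ with bounded second moments, so $\Delta\to\beta(\phi)$.

By (F2), write the lift of each $t\in T$ as $t^1+t^2$, and let $T_1,T_2$ be the finite sets of the pieces.
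After subtracting the two pieces of $0$, which at most doubles the bound in (F2), we may assume $0\in T_1$.
For $v\in\R^I$, put $\bar v_i=\nu_i^{-1}\sum_av_{ia}$. Then $t=\overline{t^1}+\overline{t^2}$, and since $\pi_i/\nu_i\le\delta$,
\[
\|\bar v\|_\infty\le\|v\|_\infty,\qquad\|\bar v\|_\pi^2\le\delta\|v\|_2^2 .
\]

Consider $T_1$. By (R1) and Chernoff's bound, for $v\in\R^I$ and $u>0$,
\[
\Prob_d\big(\one_\EE|\ip{\bar v}W|\ge u\big)\le
2K\exp\Big(-\min\Big\{\frac{u^2}{4K\delta\|v\|_2^2},\frac u{2K\|v\|_\infty}\Big\}\Big).
\]
Moreover $\min(1,2Ke^{-x})\le2e^{-x/c}$ with $c=\log_2(2K)$. So (F1) and (F2) give
\begin{equation}\label{eq:T1}
\E_d\Big[\one_\EE\max_{v\in T_1}|\ip{\bar v}W|\Big]\le C\Delta .
\end{equation}

Consider $T_2$, and let $\Phi(A)=\max_{v\in T_2}\sum_{j\in A}|v_j|$.
Take $\zeta$ from (R2). For each $i$, throw $\zeta_i$ balls independently and uniformly into the copies of $i$.
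Let $R\subset I$ be the set of occupied copies.
If $A\subset I$ contains $k_i$ copies of $i$, a union bound over the balls that occupy them gives
\[
\Prob(A\subset R)\le\E\prod_i(\zeta_i)_{k_i}\nu_i^{-k_i}\le\prod_i(\pi_i/\nu_i)^{k_i}\le\delta^{|A|}.
\]
By Lemma~\ref{lem:spread}, $\E\Phi(R)\le L\Delta$. Next, by dominated convergence, as $\delta\to0$,
\[
\nu_i\,\Prob\big((i,a)\in R\mid s\big)=\E\big[\nu_i\{1-(1-1/\nu_i)^{\zeta_i}\}\mid s\big]\to\E[\zeta_i\mid s].
\]
There are finitely many samples, so for small $\delta$ the left side is at least $\one_\EE\xi_i/(2K)$ for all $s$ and $i$.
For $v\in T_2$ it follows that
\[
\one_\EE\sum_i|\bar v_i|\xi_i\le2K\,\E[\Phi(R)\mid s],\qquad
\sum_i|\bar v_i|\pi_i\le\delta\|v\|_1\le\E\Phi(I_\delta).
\]
Hence \eqref{eq:T1} also holds with $T_2$ in place of $T_1$. Add the two bounds and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(ii)]
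Only samples of positive probability are considered.
Let $\Psi$ be the convex set of all even convex functions $\psi:\R^N\to[0,\infty)$ with $\E\psi(\eta-\pi)\le1$.
For $\psi\in\Psi$, Jensen's inequality gives $\psi(0)\le1$.
So $\{\psi\le2\}$ is a closed symmetric convex neighborhood of zero, and it is the unit ball of a seminorm $\phi$.
If $c=\max(1,\psi(x))$, then $\psi(x/c)\le\psi(0)+\psi(x)/c\le2$.
Thus $\phi\le1+\psi$ and $\beta(\phi)\le2$. By assumption,
\[
\Prob_d\{\psi(W/2M)\le2\}\ge1-\varepsilon .
\]
The functions $h(s)\in[0,1]$ with $\E_dh\ge1-\varepsilon$ form a compact convex set.
We have just shown that $\min_h\E_d[h\,\psi(W/2M)]\le2$ for each $\psi\in\Psi$.
This expression is bilinear in $(h,\psi)$, so by the minimax theorem a single $h$ serves for all $\psi\in\Psi$.
Put $\EE=\{h\ge1/2\}$. Then $\Prob_d(\EE)\ge1-2\varepsilon$, and by homogeneity
\begin{equation}\label{eq:cx}
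\E_d[\one_\EE\,\psi(W/2M)]\le4\,\E\psi(\eta-\pi)\qquad\text{for every even convex }\psi\ge0 .
\end{equation}

Take $\psi=\cosh\ip t\cdot$ with $\|t\|_\infty\le1$. Since $e^x-1-x\le x^2$ on $[-1,1]$, we obtain
$\E_d[\one_\EE e^{\ip tW/2M}]\le8e^{\|t\|_\pi^2}$. This gives (R1) with $K=20M^2$.

For (R2), attach a vector $a_\sigma\in[0,\infty)^N$ to each sample $\sigma$.
By Kantorovich duality \cite[Theorem~5.10]{Vil09}, the maximum over all couplings of $s$ and $\eta$ satisfies
\begin{equation}\label{eq:dual}
\max\E\ip{a_s}\eta=\inf_b\big\{\E_db_s+\E\chi_b(\eta)\big\},\qquad
\chi_b(x)=\max_\sigma\{\ip{a_\sigma}x-b_\sigma\},
\end{equation}
where $b$ runs over real functions of the sample.
Adding a constant to $b$, we may assume $\min_\sigma b_\sigma=0$.
Then $\chi_b$ is convex, nondecreasing, and nonnegative on $[0,\infty)^N$.
So $\psi(x)=\chi_b(|x|/2)$, with coordinatewise absolute values, is even, convex and nonnegative.
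By Jensen's inequality $\chi_b(\pi)\le\E\chi_b(\eta)$, and so
\[
\E\psi(\eta-\pi)\le\tfrac12\E\chi_b(\eta)+\tfrac12\chi_b(\pi)\le\E\chi_b(\eta).
\]
From $\xi\le|W|+\pi$ we get
\[
\frac{\ip{a_s}\xi}{8M}\le b_s+\chi_b\Big(\frac\xi{8M}\Big)\le b_s+\tfrac12\psi(W/2M)+\tfrac12\chi_b(\pi).
\]
With \eqref{eq:cx}, this gives $\E_d[\one_\EE\ip{a_s}\xi]\le20M\{\E_db_s+\E\chi_b(\eta)\}$.
By \eqref{eq:dual}, for every nonnegative array $a$ some coupling satisfies
\[
\E\big\langle a_s,\ \eta-\one_\EE\,\xi/(20M)\big\rangle\ge0 .
\]
The couplings form a compact convex set, on which this expression is affine and continuous.
Apply the minimax theorem again, with the array $a$ ranging over a simplex.
We get a single coupling with $\E[\eta_i\mid s]\ge\one_\EE\xi_i/(20M)$ for all $i$.
As $\E\prod_i(\eta_i)_{k_i}=\prod_i\pi_i^{k_i}$, (R2) holds with $\zeta=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(iii)]
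That (b) implies (a) follows from part (i) and Markov's inequality.
Suppose (b) fails. By part (ii), there are $\varepsilon>0$, integers $N_1<N_2<\cdots$, and seminorms with
$\Prob_d\{\phi_{N_j}(W)>j\beta(\phi_{N_j})\}>\varepsilon$.
Since $\beta(\phi)=0$ only for $\phi=0$, we can rescale so that $\beta(\phi_{N_j})=1/j$.
Taking $\phi_N=0$ for the other $N$, we see that (a) fails.
\end{proof}

\subsection{Donsker classes, the H\'ajek process and the examples}

\begin{proof}[Proof of Theorem~\ref{th:donsker}]
The class $\F/q$ is $Q$-Donsker, and its means $Q(f/q)=Pf/Pq$ are bounded.
So $\F$ is totally bounded for the semimetric $\rho(f,f')=\|(f-f')/q\|_{L_2(Q)}$.
Let $\F_\delta=\{f-f':f,f'\in\F,\ \rho(f,f')<\delta\}$.
With $X_j'$ i.i.d.\ with law $Q$ and independent fair signs $\epsilon_j$, put $b_\delta(0)=0$ and
\[
b_\delta(l)=l^{-1/2}\,\E\Big\|\sum_{j\le l}\epsilon_j(f/q)(X_j')\Big\|_{\F_\delta}.
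\]
By Lemmas~2.3.6 and~2.3.11 and Corollary~2.3.12 in~\cite{vdVW96},
\begin{equation}\label{eq:b}
\sup_lb_\delta(l)<\infty,\qquad\lim_{\delta\downarrow0}\limsup_{l\to\infty}b_\delta(l)=0 .
\end{equation}

Given the population, $\|\HH_N\|_{\F_\delta}=\phi(W)$ for a seminorm $\phi$, with
\[
\beta(\phi)=\frac{\sqrt n}N\,\E_\eta\Big\|\sum_i\Big(\frac{\eta_i}{\pi_i}-1\Big)f(X_i)\Big\|_{\F_\delta}.
\]
Let $p_i=q(Z_i)n/N$, and suppose that $p_i\le\pi_i$ for all $i$.
Binomial thinning of $\eta_i$ with probability $p_i/\pi_i$ gives a Poisson$(p_i)$ variable $\eta_i'$ with
$\E[\eta_i'/p_i\mid\eta]=\eta_i/\pi_i$.
By Jensen's inequality and symmetrization,
\[
\beta(\phi)\le\frac2{\sqrt n}\,\E_{\eta',\epsilon}\Big\|\sum_i\epsilon_i\eta_i'\,(f/q)(X_i)\Big\|_{\F_\delta}=:\beta_N(\delta),
\]
where the right side is defined for every population.

Write $\eta_i'=\sum_{k\ge1}\one\{\eta_i'\ge k\}$. Given the population, the $k$th indicator has mean at most $p_i^k/k!\le p_i/k!$.
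Adding terms with independent signs does not decrease an expected norm.
So we may replace the $k$th indicators by independent Bernoulli variables with means $p_i/k!$.
After averaging over the population, the units they select form an i.i.d.\ sample from $Q$,
of a binomial size $M_k$ with $\E M_k\le n/k!$. Hence
\[
\E_m\beta_N(\delta)\le2\sum_{k\ge1}n^{-1/2}\,\E\big[\sqrt{M_k}\,b_\delta(M_k)\big].
\]
The $k$th term is at most $(k!)^{-1/2}\sup_lb_\delta(l)$.
For any $l_0$, it is also at most $\sqrt{l_0/n}\sup_lb_\delta(l)+(k!)^{-1/2}\sup_{l\ge l_0}b_\delta(l)$.
Since $n\to\infty$, Fatou's lemma gives
\[
\limsup_N\E_m\beta_N(\delta)\le L\limsup_lb_\delta(l).
\]

Fix $\varepsilon>0$ and take $K$ from (R). By Theorem~\ref{th:comp}(i) and (C1$_q$), for $u>0$,
\[
\limsup_N\Prob_{d,m}\{\|\HH_N\|_{\F_\delta}>u\}\le2\varepsilon+\frac Cu\limsup_lb_\delta(l),
\]
where $C$ depends only on $K$. Let $\delta\to0$, using \eqref{eq:b}, and then $\varepsilon\to0$.
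This proves asymptotic equicontinuity.

For a single $f$, the seminorm $|\HH_Nf|$ has $\beta^2\le P_N(f^2/q)$ on the event in (C1$_q$).
So $\HH_Nf=O_P(1)$ whenever $P(f^2/q)<\infty$, which is the case for $f\in\F$.
This proves (i). Parts (ii) and (iii) follow as in the proof of Theorem~\ref{th:cdf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HJ}]
By (M), or by the end of the previous proof, $\HH_N1=O_P(1)$. So $\PHT1=1+\HH_N1/\sqrt n\to1$ in probability.
The process $\HH_N(f-Pf)=\HH_Nf-Pf\cdot\HH_N1$ is asymptotically tight.
As in the proof of Theorem~\ref{th:cdf}, it converges jointly with $\G_N$ to independent limits $\HH^0$ and $\G$.
When the sample is not empty,
\[
\sqrt n(\PHJ-P_N)f=\frac{\HH_N(f-Pf)-(P_N-P)f\cdot\HH_N1}{\PHT1}.
\]
Since $\|P_N-P\|_\F\to0$ in probability, the first claim follows. Adding $\sqrt{n/N}\,\G_N$ gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ND}]
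Condition (R2) holds with $\zeta=\xi$. For (R1) we use the argument of Panconesi and Srinivasan~\cite{PS97}.
If all $t_i\ge0$, then $e^{\ip t\xi}=\prod_i\{1+(e^{t_i}-1)\xi_i\}$ is a polynomial in $\xi$ with nonnegative coefficients.
If all $t_i\le0$, it is such a polynomial in the $1-\xi_i$.
In both cases \eqref{eq:ND} gives, for $\|t\|_\infty\le1$,
\[
\E_de^{\ip tW}\le\prod_i\E_de^{t_iW_i}\le\exp\sum_i\pi_i(e^{t_i}-1-t_i)\le e^{\|t\|_\pi^2}.
\]
Split a general $t$ into its positive and negative parts. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:mgf}
\E_de^{\ip tW}\le e^{2\|t\|_\pi^2},\qquad\|t\|_\infty\le1/2 .
\end{equation}
The last claim is Theorem~\ref{th:comp}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SR}]
Strongly Rayleigh designs are negatively associated \cite[Theorem~4.9]{BBL09}, so (R) and \eqref{eq:mgf} hold.
Expanding \eqref{eq:mgf} at zero gives $\Var_d\ip tW\le4\|t\|_\pi^2$.
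The homogenization of the generating polynomial also has no zero with all variables in the open upper half-plane \cite[Theorem~4.5]{BBL09}.
Rotate all variables by a right angle and set the extra variable equal to one.
This shows that $\E_d\prod_iz_i^{\xi_i}\ne0$ whenever all $z_i$ have positive real part.

Work on the event in (C1$_q$). Let $f$ be in the span of $\F$, and let $f_M=f\one\{|f|\le Mq\}$.
Then $\HH_Nf_M=\ip tW$, with $\|t\|_\infty\le M/\sqrt n$ and $\|t\|_\pi^2\le P_N(f^2/q)=O_P(1)$.
Put $\varrho=\sqrt n/(2M)$. For $|z|\le\varrho$, all $e^{zt_i}$ have positive real part.
So $\Lambda(z)=\log\E_de^{z\ip tW}$ is analytic on this disc, with $\Lambda(0)=\Lambda'(0)=0$.
By \eqref{eq:mgf}, $\operatorname{Re}\Lambda\le2\varrho^2\|t\|_\pi^2$ there.
By Carath\'eodory's inequality, the $k$th Taylor coefficient of $\Lambda$ has modulus at most $4\varrho^{2-k}\|t\|_\pi^2$. Hence
\[
\Lambda(\mathrm i)=-\tfrac12\Var_d(\HH_Nf_M)+O_P(1/\varrho).
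\]
Finally, $\Var_d\HH_N(f-f_M)\le4P_N((f-f_M)^2/q)$, and the mean of the right side does not depend on $N$ and tends to zero as $M\to\infty$.
Therefore $\E_de^{\mathrm i\HH_Nf}-\exp(-\frac12\Var_d\HH_Nf)\to0$ in probability.
With the assumed convergence of the covariances, this is (HT).
\end{proof}

\end{document}
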